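\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Heaps of paths and root spaces of BKM superalgebras]{Heaps of paths, Lyndon words and root spaces of Borcherds-Kac-Moody superalgebras}
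\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaithra, Kus and Venkatesh expressed a root multiplicity of a Borcherds-Kac-Moody superalgebra through marked chromatic polynomials, provided that every real simple root occurs with coefficient at most one. We treat all roots in which at least one simple root is imaginary or occurs with coefficient one, with no condition on the remaining coefficients. Odd isotropic simple roots are allowed. The multiplicity is shown to be the number of super-Lyndon words, in an alphabet of Lakshmibai-Seshadri paths, that avoid two explicit kinds of factors. If the real simple roots with coefficient greater than one are even, the standard bracketings of these words form a basis of the root space. The main tool is a monoid of heaps whose pieces are paths. The chromatic formula extends as well, and its coefficients acquire a sign-free interpretation.
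\end{abstract}

\maketitle

\section{Introduction}

Borcherds-Kac-Moody (BKM) superalgebras have short presentations \cite{Ray,Wa}, but their root spaces are hard to describe. The denominator identity gives the dimensions as alternating sums \cite{Kang}, and it does not provide bases. In the papers \cite{VV,AKV,SA,CKV} these sums were rewritten as invariants of the quasi Dynkin diagram $\mathcal G$. The main theorem of Chaithra, Kus and Venkatesh \cite[Theorem 3 and Section 4.2]{CKV} states that
\begin{equation}\label{ckv}
\mult(\bm)=\epsilon(\bm)\sum_{\ell\mid\bm}\frac{\mu(\ell)}{\ell}\,\epsilon(\bm/\ell)\,(-1)^{|\bm|/\ell-1}\ {}_{\bm/\ell}\Pi^{\mathrm{mark}}_{\mathcal G}(q)[q]
\end{equation}
if $m_i\le 1$ for \emph{every} real vertex $i$. Here $\epsilon$ is the parity sign and the last factor is the linear coefficient of a marked chromatic polynomial. The hypothesis makes the Serre relations at the real vertices invisible, so that the root space lies in a partially commutative Lie superalgebra. The other results closest to ours are the following.
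\begin{itemize}
\item Bases of root spaces were constructed in \cite{AKV} for Borcherds algebras under the same hypothesis. They were constructed in \cite{SA} for superalgebras, assuming in addition $m_i\le1$ at the odd isotropic vertices. One of the bases in \cite{SA} extends the Lyndon heap basis of Lalonde \cite{Lal}.
\item Chakraborty, Saha and Venkatesh \cite{CSV} recently obtained a chromatic formula with arbitrary real coefficients. It applies to Lie algebras whose real and imaginary diagrams are joined by a single edge.
\item If no two imaginary simple roots of a Borcherds algebra are orthogonal, the root spaces outside the real Levi subalgebra are those of a free Lie algebra \cite{Jur}. With a single odd isotropic imaginary vertex, they are governed by Koszul duality with the coordinate ring of a highest weight orbit \cite{GKR,CP}.
\end{itemize}

The aim of this paper is to allow arbitrary diagrams and arbitrary real coefficients, to replace the alternating sum by a count, and to attach a basis vector to each object counted.

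Let $c_{ki}$ denote the Cartan integers in the row of a real vertex $k$. We call $k\in\supp(\bm)$ \emph{saturated} if it is real and $m_k>-c_{ki}$ for some neighbor $i\in\supp(\bm)$ of $k$. Imaginary vertices and vertices with coefficient one are never saturated. Choose a decomposition
\begin{equation}\label{split}
\supp(\bm)=J\sqcup H,\qquad H\neq\emptyset,\qquad \{\text{saturated vertices}\}\subseteq J\subseteq\{\text{real vertices}\},
\end{equation}
and a total order on $H$. This is possible as soon as \emph{one} vertex of the support is not saturated. In the range of \eqref{ckv} one may take $J=\emptyset$.

Each $j\in H$ defines a dominant weight $\lambda_j$ of the Kac-Moody algebra with vertex set $J$. A \emph{letter of type $j$} is a Lakshmibai-Seshadri (LS) path of shape $\lambda_j$. Its \emph{degree} is $\alpha_j+\nu$ if it ends at $\lambda_j-\nu$. Words in these letters form a crystal, and the \emph{top} of a word is the highest weight element of its component. The following words are \emph{forbidden}:
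\begin{enumerate}
\item[(F1)] words of length $r\ge2$ whose types $j_1,\dots,j_r$ satisfy $j_1<j_r$ and $j_r<j_t$ for $1<t<r$, and for which the degree of the top has no neighbor of $j_r$ in its support;
\item[(F2)] words of two letters of the same odd isotropic type $i$ whose top has degree $2\alpha_i$.
\end{enumerate}
A word is \emph{normal} if none of its factors is forbidden. Section~\ref{lyndon} fixes an explicit order on the letters. A \emph{super-Lyndon word} is a Lyndon word or the square of a Lyndon word of odd degree.

\begin{thm}\label{main}
Let $\lie g$ be a BKM superalgebra, and let $\bm$, $J$, $H$ satisfy \eqref{split}.
\begin{enumerate}
\item The multiplicity $\mult(\bm)$ is the number of normal super-Lyndon words of degree $\bm$.
\item If all vertices of $J$ are even, the standard bracketings of these words form a basis of $\lie g_{-\bm}$.
\end{enumerate}
\end{thm}

The basis vectors are explicit iterated brackets of Chevalley generators. Part (2) covers the whole range of \eqref{ckv}. It also covers every root outside the real Levi subalgebra of any BKM superalgebra whose real simple roots are even, in particular of any Borcherds algebra. Corollary~\ref{chrom} extends \eqref{ckv} itself to the range of part (1).

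The proof has two steps. We first let two letters of non-adjacent types pass each other when they lie in the Cartan component of their tensor product; this map is the Cartan braiding of Matassa and Yuncken \cite{MY}. The resulting classes behave like the heaps of Cartier-Foata and Viennot \cite{CF,Vi}, and an inversion lemma counts them. We then use canonical bases of tensor products \cite{Lus,BW} to show that the forbidden words are leading words of relations.

Two cases are not settled here. If every vertex of $\supp(\bm)$ is saturated, then $\bm$ involves only real simple roots and the theorem does not apply. If some saturated vertex is odd, we obtain the dimension but no basis.

\medskip
The paper is organized as follows. Section~\ref{bkm} reduces to the case where $J$ is the set of all real vertices and records the denominator identity. Section~\ref{heaps} introduces heaps of paths and proves the inversion lemma. Section~\ref{lyndon} contains the proof of Theorem~\ref{main}(1) and the chromatic formula, and Section~\ref{bases} the proof of Theorem~\ref{main}(2). Examples are given in Section~\ref{examples}.

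\section{BKM superalgebras: reduction and denominator identity}\label{bkm}

\subsection{}
We work over $\mathbb C$. For a countable set $I$ let $Q^+=\bigoplus_{i\in I}\mathbb Z_+\alpha_i$, ordered coefficientwise. For $\bm=\sum m_i\alpha_i$ we write $|\bm|=\sum m_i$ and $x^{\bm}=\prod x_i^{m_i}$.

Let $(a_{ij})_{i,j\in I}$ be a real symmetric matrix with $a_{ij}\le0$ for $i\ne j$, and fix a subset of $I$ whose elements are called odd. A vertex $k$ is \emph{real} if $a_{kk}>0$ and \emph{imaginary} otherwise. For real $k$ the numbers $c_{ki}=2a_{ki}/a_{kk}$ are required to be integers, and even integers if $k$ is odd. We call $i$ \emph{isotropic} if it is odd and $a_{ii}=0$. Distinct vertices $i,j$ are adjacent in $\mathcal G$ if $a_{ij}\neq0$.

Let $\lie g$ be the associated BKM superalgebra, with generators $e_i,f_i$ and graded by the formal root lattice \cite{Ray,Wa}. The subalgebra $\lie n$ generated by the $f_i$ has the defining relations
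\begin{equation}\label{rel}
(\ad f_k)^{1-c_{ki}}f_i=0\quad(k\text{ real},\ i\neq k),\qquad [f_i,f_j]=0\quad(a_{ij}=0).
\end{equation}
We put $\deg f_i=\alpha_i$, so that $\lie n_{\bm}=\lie g_{-\bm}$ and $\mult(\bm)=\dim\lie n_{\bm}$. The parity of $\bm$ is that of the sum of its coefficients at odd vertices, and $\epsilon(\bm)$ is $1$ or $-1$ according as $\bm$ is even or odd.

\subsection{}
Fix $\bm,J,H$ as in \eqref{split}. The space $\lie n_{\bm}$ depends only on the generators and relations of degree at most $\bm$, so we may assume $I=\supp(\bm)$.

For each real $k\in H$, replace $a_{kk}$ by $-1$. This gives another BKM superalgebra with the same graph and the same isotropic vertices. The only change in \eqref{rel} is the loss of the relations $(\ad f_k)^{1-c_{ki}}f_i=0$ with $k\in H$ real and $i$ adjacent to $k$. Their degrees are not at most $\bm$, since $k$ is not saturated. Hence $\lie n_\bm$ does not change, and the identification respects brackets of generators.

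\emph{In Sections \ref{bkm}--\ref{bases} we therefore assume that $I$ is finite, that $J$ is the set of real vertices and that $H$ is the set of imaginary vertices.} Put $Q_J^+=\bigoplus_{k\in J}\mathbb Z_+\alpha_k$ and
$$\lie u=\bigoplus_{\bn\in Q^+\setminus Q^+_J}\lie n_{\bn}.$$

\subsection{}
Let $\lie l$ be the ordinary symmetrizable Kac-Moody algebra with Cartan matrix $(c_{kk'})_{k,k'\in J}$, and let $W$ be its Weyl group. The group $W$ acts on the root lattice of $\lie g$ by $s_k\alpha_i=\alpha_i-c_{ki}\alpha_k$, and this action preserves parity. For $j\in H$ choose a dominant integral weight $\lambda_j$ of $\lie l$ with $\lambda_j(\alpha_k^\vee)=-c_{kj}$ for all $k\in J$. Set
$$\wt(\bn)=\sum_{j\in H}n_j\lambda_j-\sum_{k\in J}n_k\alpha_k .$$
If $\lambda=\wt(\bn)$ is dominant, we write the character of the irreducible module $L(\lambda)$ as
$$\chi_{\bn}=\sum_{\nu\in Q_J^+}\dim L(\lambda)_{\lambda-\nu}\ x^{\bn+\nu}.$$

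Let $\mathcal I$ be the set of finite multisets $U$ of elements of $H$ in which no two elements are adjacent and only isotropic vertices are repeated. Put $\alpha(U)=\sum_{j\in U}\alpha_j$ and $\chi_U=\chi_{\alpha(U)}$. The denominator identity \cite[Chapter 2]{Wa} (see also \cite{Ray}) reads
$$\frac{\prod_{\bn\text{ even}}(1-x^{\bn})^{\mult(\bn)}}{\prod_{\bn\text{ odd}}(1+x^{\bn})^{\mult(\bn)}}=\sum_{\tau\in W}\sum_{U\in\mathcal I}(-1)^{\ell(\tau)+|U|}x^{\rho-\tau\rho+\tau\alpha(U)},$$
where $\rho$ is a Weyl vector of $\lie l$. We divide it by its specialization at $x_j=0$, $j\in H$, and apply the Weyl-Kac character formula for $\lie l$, as in \cite{Kang}. This gives
\begin{equation}\label{den}
\Big(\sum_{U\in\mathcal I}(-1)^{|U|}\chi_U\Big)^{-1}=\frac{\prod_{\bn\notin Q_J^+,\ \bn\text{ odd}}(1+x^{\bn})^{\mult(\bn)}}{\prod_{\bn\notin Q_J^+,\ \bn\text{ even}}(1-x^{\bn})^{\mult(\bn)}} .
\end{equation}
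By the PBW theorem, the right hand side is the Hilbert series of the enveloping algebra $\mathbf U(\lie u)$.

\section{Heaps of paths and the inversion lemma}\label{heaps}

\subsection{}\label{crystal}
For $j\in H$ let $B_j$ be the set of LS paths of shape $\lambda_j$ \cite{Li95}, and let $\pi_j\in B_j$ be the straight path to $\lambda_j$. Equivalently, $B_j$ is the crystal of $L(\lambda_j)$ and $\pi_j$ is its highest weight element \cite{Kas96}. Our alphabet is $\bigsqcup_{j\in H}B_j$, with types and degrees as in the introduction. The degree of a word is the sum of the degrees of its letters. There are finitely many words of each degree, and they all have the same length.

A word is regarded as a concatenation of paths, that is, as a tensor product of crystal elements. Thus for $k\in J$,
$$\tf_k(uv)=\begin{cases}(\tf_ku)\,v&\text{if }\varphi_k(u)>\varepsilon_k(v),\\ u\,(\tf_kv)&\text{otherwise.}\end{cases}$$
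We use the following standard facts \cite{Li95}.
\begin{itemize}
\item The component of a word $u$ contains a unique word $\hat u$ killed by all $\te_k$, its top. This component is isomorphic to the crystal of $L(\wt(\deg\hat u))$. Hence $\deg \hat u\le\deg u$, and the generating series of the component by degree is $\chi_{\deg\hat u}$.
\item A prefix of a top is a top.
\item A root operator applied to a word changes any given factor by the same root operator or not at all.
\end{itemize}
By the last fact, having a factor of the form (F1), or of the form (F2), is a property of the whole component.

We say that a word \emph{avoids} $i\in H$ if the support of its degree contains no neighbor of $i$, real or imaginary. In these terms, the last condition in (F1) says that the top avoids $j_r$.

\subsection{}
For $i,j\in H$ let $C(i,j)$ be the component of the word $\pi_i\pi_j$, and let $\sigma:C(i,j)\to C(j,i)$ be the unique crystal isomorphism. It preserves degrees, and $\sigma^2=1$. The words (F2) are the elements of $C(i,i)$ with $i$ isotropic.

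\begin{lem}\label{cartan}
Let $i,j\in H$ be equal or non-adjacent, and let $b\in B_j$.
\begin{enumerate}
\item If $j=i$ and $b$ avoids $i$, then $b=\pi_i$.
\item We have $\pi_ib\in C(i,j)$ if and only if $b$ avoids $i$. In this case $\sigma(\pi_ib)=b\pi_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\in J$ we have $\varepsilon_k(\pi_i)=0$, and $\varphi_k(\pi_i)>0$ exactly when $k$ is adjacent to $i$. Every letter of $B_i$ other than $\pi_i$ lies below some $\tf_k\pi_i\neq0$. This gives (1).

If $b$ avoids $i$, it is obtained from $\pi_j$ by operators $\tf_k$ with $k$ not adjacent to $i$. The same operators take $\pi_i\pi_j$ to $\pi_ib$ and $\pi_j\pi_i$ to $b\pi_i$.

Conversely, let $\pi_ib\in C(i,j)$ with $b\ne\pi_j$. Then $\pi_ib=\tf_k(\pi_ib')$ for some $k$ and $b'$, and by induction on the degree $b'$ avoids $i$. If $k$ were adjacent to $i$, then $\varepsilon_k(b')=0<\varphi_k(\pi_i)$, and $\tf_k$ would act on the first letter. So $k$ is not adjacent to $i$, and $b$ avoids $i$.
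\end{proof}

\begin{defn}
A \emph{move} replaces a factor $bb'\in C(i,j)$ of a word by $\sigma(bb')$, where $i,j$ are distinct and non-adjacent. We write $u\equiv v$ if $u$ and $v$ are related by a sequence of moves, and call the class $[u]$ a \emph{heap}. A heap, and each word in it, is \emph{null} if some word in it has a factor (F2). We say that $\pi_i$ \emph{divides} $u$ if $u\equiv\pi_iv$ for some word $v$.
\end{defn}

Moves preserve degrees. Since $\sigma$ is a crystal isomorphism, a move in a given position commutes with the root operators. In particular, being a top is a property of the heap, and being null is a property of the component.

\begin{lem}\label{divide}
Let $i\in H$.
\begin{enumerate}
\item The letter $\pi_i$ divides $u$ if and only if $u=y\pi_iz$, where $y$ avoids $i$ and has no letter of type $i$. In this case $u\equiv\pi_iv$ holds if and only if $v\equiv yz$.
\item If $bv\equiv b'v'$ with $b,b'\in B_i$, then $b=b'$ and $v\equiv v'$.
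\item If $\pi_iv$ is null and $v$ is not, then $i$ is isotropic and $\pi_i$ divides $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u=y\pi_iz$ be as stated. Then $u\equiv\pi_iyz$ by Lemma~\ref{cartan}(2). It suffices to show that a move preserves this form and the heap $[yz]$. This is clear for a move inside $y$ or inside $z$, since moves preserve degrees. By Lemma~\ref{cartan}(2), a move involving the displayed letter $\pi_i$ simply transposes it with a letter that avoids $i$ and has type different from $i$. Such a move preserves the form and leaves the word $yz$ unchanged.

(2) One and the same sequence of raising operators takes $bv$ and $b'v'$ to their tops $\pi_iw\equiv\pi_iw'$. By (1) we have $w\equiv w'$, so the tops are related by moves that do not involve the first letter. Lowering again, the same is true of $bv$ and $b'v'$.

(3) Choose a word $y\pi_iz\equiv\pi_iv$, written as in (1), that has a factor (F2). Since $yz\equiv v$ has none, this factor contains the displayed letter. As $y$ has no letter of type $i$, the factor is $\pi_ib$, where $b$ is the first letter of $z$. Hence $i$ is isotropic, and $b=\pi_i$ by Lemma~\ref{cartan}. By (1), $\pi_i$ divides $yz$.
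\end{proof}

\subsection{}
We next show that the normal words are normal forms for the non-null heaps. For $J=\emptyset$ and without isotropic vertices, this is the lexicographic normal form of Anisimov and Knuth \cite{AK}.

\begin{prop}\label{normalform}
Every non-null heap contains exactly one normal word, and a null heap contains none.
\end{prop}

\begin{proof}
Call $i$ \emph{initial} for $u$ if $[u]$ contains a word whose first letter has type $i$. Equivalently, $\pi_i$ divides $\hat u$. Call $u$ \emph{sorted} if, for every non-empty suffix of $u$, the type of its first letter is its largest initial type.

Every heap contains a sorted word: bring the largest initial type to the front, and repeat the procedure with the rest of the word. By Lemma~\ref{divide}(2) and induction on the length, this sorted word is unique.

We claim that $u$ is sorted if and only if it has no factor (F1). By Lemmas~\ref{cartan}(1) and \ref{divide}(1), the last type of a word (F1) is initial for it. So a word with such a factor is not sorted. Conversely, suppose that some suffix has an initial type $i$ larger than its first type. Write the top of this suffix as $y\pi_iz$, as in Lemma~\ref{divide}(1). The factor running from the last letter of $y$ of type less than $i$ to the displayed $\pi_i$ avoids $i$. Hence so does its top, and this factor is of the form (F1). So is the corresponding factor of $u$. This proves the claim.

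It remains to show that a sorted null word has a factor (F2). Replace the word by its shortest null suffix, and then by the top $\pi_iv$ of that suffix. This word is still sorted and null, and $v$ is not null. By Lemma~\ref{divide}(3) and (1), $i$ is isotropic and $v=y\pi_iz$, where $y$ avoids $i$ and has no letter of type $i$.

Suppose that $y$ has a first letter $b$, of type $j$. If $j<i$, then $v$ is not sorted, because $i$ is initial for it. If $j>i$, then $\pi_ib\in C(i,j)$ by Lemma~\ref{cartan}(2), and $\pi_ib$ is of the form (F1). Both are impossible. So $y$ is empty and the word begins with $\pi_i\pi_i$, which is of the form (F2).
\end{proof}

\subsection{}
The following is our inversion lemma. The involution in its proof is modeled on those of \cite{Vi} and \cite[Section 2.7]{CKV}, but it is applied only to tops.

\begin{prop}\label{inversion}
We have
$$\sum_{u\ \mathrm{normal}}x^{\deg u}=\Big(\sum_{U\in\mathcal I}(-1)^{|U|}\chi_U\Big)^{-1}.$$
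\end{prop}

\begin{proof}
For $U\in\mathcal I$ let $\pi_U$ be the product of the letters $\pi_j$, $j\in U$, in some order. The heap $[\pi_U]$ does not depend on the order. The component of $\pi_U$ has generating series $\chi_U$.

The words $vu$, with $v$ in this component and $u$ normal, form a union of components. The tops among them have $v=\pi_U$. By Proposition~\ref{normalform} we obtain
\begin{equation}\label{pairs}
\Big(\sum_{U\in\mathcal I}(-1)^{|U|}\chi_U\Big)\sum_{u\ \mathrm{normal}}x^{\deg u}=\sum_{(U,[u])}(-1)^{|U|}\chi_{\deg(\pi_Uu)},
\end{equation}
where the sum on the right runs over the pairs with $U\in\mathcal I$, $[u]$ non-null and $\pi_Uu$ a top. The pair with $\pi_Uu$ empty contributes $1$. On the other pairs we construct an involution that changes $|U|$ by one and preserves the heap $[\pi_Uu]$.

Let $i$ be the largest element of $H$ such that $\pi_i$ divides $\pi_Uu$. It exists because a non-empty top begins with some $\pi_j$, and it depends only on the heap. We write $U\pm i$ for $U$ with one copy of $i$ added or removed.
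\begin{enumerate}
\item[(a)] If $U+i\in\mathcal I$ and $u\equiv\pi_iv$ for some $v$, send $(U,[u])$ to $(U+i,[v])$.
\item[(b)] Otherwise send $(U,[u])$ to $(U-i,[\pi_iu])$.
\end{enumerate}
If $i\notin U$, then Lemma~\ref{divide}(1) shows that $U$ contains no neighbor of $i$ and that $\pi_i$ divides $u$. So in case (b) we do have $i\in U$.

In case (a) the heap $[v]$ is well defined by Lemma~\ref{divide}(1), and it is not null. The image falls under case (b). Indeed, if $i$ is not isotropic, then $U+i+i\notin\mathcal I$. If $i$ is isotropic, then $\pi_i$ does not divide $v$, since $u$ is not null.

In case (b), either $i$ is not isotropic or $\pi_i$ does not divide $u$. So $\pi_iu$ is not null by Lemma~\ref{divide}(3), and the image falls under case (a).

The two maps are inverse to each other. Hence the right hand side of \eqref{pairs} equals $1$.
\end{proof}

\section{Root multiplicities, Lyndon words and marked chromatic polynomials}\label{lyndon}

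\subsection{}
Fix a sequence $k_1,k_2,\dots$ in which each element of $J$ occurs infinitely often (the empty sequence if $J=\emptyset$). The \emph{string} $(t_1,t_2,\dots)$ of a letter $b\in B_j$ is defined by
$$t_1=\varepsilon_{k_1}(b),\qquad t_2=\varepsilon_{k_2}(\te_{k_1}^{\,t_1}b),\qquad\dots$$
It is finitely supported, and $b=\tf_{k_1}^{\,t_1}\tf_{k_2}^{\,t_2}\cdots\pi_j$.

We order the letters first by increasing type, then by \emph{decreasing} $|\deg b|$, and finally by increasing lexicographic order of their strings. Words are ordered lexicographically.

A non-empty word is \emph{Lyndon} if it is smaller than all its proper non-empty suffixes. Every word has a unique factorization $l_1\cdots l_s$ into Lyndon words $l_1\ge\dots\ge l_s$; see \cite[Chapter 5]{Reu}. Let $E$ be the set of letters $b$ such that $bb$ is of the form (F2).

\begin{lem}\label{factor}
The letters in $E$ are odd. A word with Lyndon factorization $l_1\cdots l_s$ is normal if and only if all $l_t$ are normal and no element of $E$ occurs twice among them.
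\end{lem}

\begin{proof}
A word (F1) is Lyndon, since its first letter is smaller than all its other letters.

Let $bb'\in C(i,i)$. Up to reparametrization, $bb'$ is an LS path of shape $2\lambda_i$, so its directions decrease weakly in the Bruhat order. Therefore $|\deg b|\ge|\deg b'|$, with equality only if $b=b'$ is a straight path. In the latter case $\deg b\in W\alpha_i$. Thus a word (F2) is either Lyndon or equal to $bb$ with $b\in E$, and the letters in $E$ are odd.

A Lyndon factor $l$ of $l_1\cdots l_s$ lies inside one $l_t$. Otherwise it begins with a non-empty suffix $y$ of some $l_t$ and ends with a non-empty prefix $z$ of some $l_{t'}$ with $t'>t$. Then
$$l_t\le y<l<z\le l_{t'}\le l_t,$$
which is absurd. If a factor $bb$ meets both $l_t$ and $l_{t+1}$, then $l_t\le b\le l_{t+1}\le l_t$, so that $l_t=l_{t+1}=b$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
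By Lemma~\ref{factor},
$$\sum_{u\ \mathrm{normal}}x^{\deg u}=\prod_{b\in E}(1+x^{\deg b})\prod_{l}(1-x^{\deg l})^{-1},$$
where $l$ runs over the normal Lyndon words that are not in $E$. The same lemma shows that these $l$ are exactly the Lyndon words for which $ll$ is normal. For odd $l$ we write
$$(1-x^{\deg l})^{-1}=(1+x^{\deg l})(1-x^{\deg ll})^{-1}.$$
The product then has one factor $1+x^{\deg w}$ for each odd normal super-Lyndon word $w$, and one factor $(1-x^{\deg w})^{-1}$ for each even one.

By Proposition~\ref{inversion}, this product equals the right hand side of \eqref{den}. The exponents in a product of this form are determined by the product, by induction on $|\bn|$. This proves the claim.
\end{proof}

\subsection{}
We now return to colorings.

\begin{defn}
Let $q$ be a positive integer. A \emph{decorated marked multi-coloring} with $q$ colors is a tuple $((U_1,p_1),\dots,(U_q,p_q))$, where $U_t\in\mathcal I$ and $p_t$ is an LS path of shape $\wt(\alpha(U_t))$. If $p_t$ ends at $\wt(\alpha(U_t))-\nu_t$, the degree of the tuple is $\sum_t(\alpha(U_t)+\nu_t)$. We denote by $\Pi_{\bm}(q)$ the number of such tuples of degree $\bm$.
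\end{defn}

The $U_t$ are the color classes of a marked multi-coloring, in the sense of \cite{CKV}, of the subgraph on $H$. So $\Pi_\bm={}_{\bm}\Pi^{\mathrm{mark}}_{\mathcal G}$ when $J=\emptyset$. In general
\begin{equation}\label{power}
\sum_{\bm}\Pi_{\bm}(q)\,x^{\bm}=\Big(\sum_{U\in\mathcal I}\chi_U\Big)^q .
\end{equation}
The binomial expansion of the right hand side shows that $\Pi_\bm(q)$ is a polynomial in $q$, and that \eqref{power} holds for an indeterminate $q$.

\begin{cor}\label{chrom}
Let $\bm,J,H$ satisfy \eqref{split}, and put $h=\sum_{j\in H}m_j$.
\begin{enumerate}
\item The number of normal words of degree $\bm$ is $(-1)^h\Pi_\bm(-1)$.
\item We have
$$\mult(\bm)=\epsilon(\bm)\sum_{\ell\mid\bm}\frac{\mu(\ell)}{\ell}\,\epsilon(\bm/\ell)\,(-1)^{h/\ell-1}\,\Pi_{\bm/\ell}(q)[q].$$
\item If the $m_i$ are relatively prime, then $(-1)^{h-1}\Pi_\bm(q)[q]$ is the number of normal Lyndon words of degree $\bm$.
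\end{enumerate}
\end{cor}

\begin{proof}
Let $D=\sum_U(-1)^{|U|}\chi_U$. Replacing $x_j$ by $-x_j$ for $j\in H$ in \eqref{power} shows that $x^\bm$ has coefficient $(-1)^h\Pi_\bm(q)$ in $D^q$. Setting $q=-1$ and using Proposition~\ref{inversion} gives (1).

The coefficient of $q$ in $D^q$ is $\log D$. Taking logarithms in \eqref{den}, and using $\epsilon(\bm/\ell)^\ell=\epsilon(\bm)$, we get
$$\epsilon(\bm)(-1)^{h-1}\Pi_\bm(q)[q]=\sum_{\ell\mid\bm}\frac1\ell\,\epsilon(\bm/\ell)\mult(\bm/\ell).$$
M\"obius inversion gives (2). Part (3) follows from (2) and Theorem~\ref{main}(1).
\end{proof}

\begin{rem}
Part (2) is a chromatic form of Kang's formula \cite{Kang}, derived in the same way as \eqref{ckv}. It contains \eqref{ckv}, and also the multiplicity formula of \cite{CSV}, where only one $\lambda_j$ is non-zero. Parts (1) and (3) are the ones that need heaps of paths. They are analogues of the theorems of Stanley \cite{Sta} and of Greene and Zaslavsky \cite{GZ} on acyclic orientations.
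\end{rem}

\section{Bases of the root spaces}\label{bases}

Throughout this section all vertices of $J$ are even.

\subsection{}
The operators $\ad e_k$ and $\ad f_k$, $k\in J$, together with the grading, make $\lie u$ an $\lie l$-module in which $\lie u_\bn$ has weight $\wt(\bn)$. For $j\in H$ let
$$V_j=\bigoplus_{\nu\in Q_J^+}\lie n_{\alpha_j+\nu}.$$
This is an integrable module generated by the highest weight vector $f_j$. Hence $V_j\cong L(\lambda_j)$ by \cite[Corollary 10.4]{Kac}.

Put $V=\bigoplus_{j\in H}V_j$. The subalgebra generated by $V$ contains the $f_j$, $j\in H$, and is stable under the $\ad f_k$, $k\in J$. So it equals $\lie u$. We obtain a surjection $\mathbf T(V)\to\mathbf U(\lie u)$ of graded algebras and of $\lie l$-modules. Let $R$ be its kernel.

For a letter $b\in B_j$ with string $(t_1,t_2,\dots)$, put
$$f(b)=(\ad f_{k_1})^{t_1}(\ad f_{k_2})^{t_2}\cdots f_j\in V_j .$$
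Let $\{G(b)\}$ be the canonical basis of $V_j$. By \cite[Section 3.1]{Kas93}, the vector $f_k^{\,t}G(b)$ is a non-zero multiple of $G(\tf_k^{\,t}b)$ plus a combination of vectors $G(b')$ with $\varepsilon_k(b')>\varepsilon_k(b)+t$, where $G(0)=0$. Induction on the length of the string gives the well-known triangularity
\begin{equation}\label{triang}
f(b)\in\mathbb C^{\times}G(b)+\sum_{b'>b}\mathbb C\,G(b').
\end{equation}

The $f(b)$ therefore form a basis of $V$, and we identify words with the corresponding monomials in $\mathbf T(V)$. The \emph{leading word} of a non-zero homogeneous element is the \emph{smallest} word occurring in it. The leading word of a product is the product of the leading words. By \eqref{triang}, leading words can equally be computed from the monomials in the $G(b)$.

\subsection{}
The next lemma is where canonical bases of tensor products enter.

\begin{lem}\label{based}
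Let $M=V_{j_1}\otimes\dots\otimes V_{j_r}$. Let $\Omega\subseteq Q^+$ be such that $\bn'\le\bn\in\Omega$ implies $\bn'\in\Omega$, and let $M_\Omega$ be the $\lie l$-submodule generated by the $M_\bn$, $\bn\in\Omega$. If $u$ is a word with types $j_1,\dots,j_r$ and $\deg\hat u\in\Omega$, then $u$ is the leading word of a homogeneous element of $M_\Omega$.
\end{lem}

\begin{proof}
Let $M^{\mathsf q}$ be the corresponding tensor product over the quantum group of $\lie l$. We use two results of Lusztig \cite[27.3.2 and 27.1.8]{Lus}, which hold in Kac-Moody type by Bao and Wang \cite[Theorems 2.7 and 2.9, Remark 2.10]{BW}. Our order of the tensor factors is the reverse of theirs.
\begin{enumerate}
\item[(i)] The module $M^{\mathsf q}$ is a based module. Its canonical basis $\{G(u)\}$ is indexed by the words with types $j_1,\dots,j_r$, and these words form its crystal. For a letter $b$ and a word $v$, the difference $G(bv)-G(b)\otimes G(v)$ is a $\mathbb Z[\mathsf q^{\pm1}]$-combination of tensors $G(b')\otimes G(v')$ with $\deg b'<\deg b$.
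\item[(ii)] For each $\lambda$, the sum of the isotypic components of $M^{\mathsf q}$ with highest weight at least $\lambda$ is spanned by a subset of the canonical basis.
\end{enumerate}
Letters of the same type and smaller degree are larger in our order. So (i) and induction on $r$ show that the specialization of $G(u)$ at $\mathsf q=1$ has leading word $u$.

Let $N^{\mathsf q}$ be the sum of the isotypic components of $M^{\mathsf q}$ whose highest weight vectors have degree in $\Omega$. By (ii) it is spanned by the $G(u)$ that it contains. These $u$ form the crystal of $N^{\mathsf q}$, so they are exactly the words with $\deg\hat u\in\Omega$.

At $\mathsf q=1$ these $G(u)$ span a submodule $N$ of $M$. It contains every $M_\bn$ with $\bn\in\Omega$, and hence contains $M_\Omega$. On the other hand, $M$ is completely reducible and $M_\Omega$ is the sum of its isotypic components whose highest weight vectors have degree in $\Omega$. So $N$ and $M_\Omega$ have the same character, and $N=M_\Omega$.
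\end{proof}

\begin{prop}\label{leading}
Every forbidden word is the leading word of a homogeneous element of $R$.
\end{prop}

\begin{proof}
Let $i$ be isotropic. Then $f_i\otimes f_i\in R$, so $R$ contains the submodule of $V_i\otimes V_i$ generated by this vector. Lemma~\ref{based} with $\Omega=\{\bn:\bn\le2\alpha_i\}$ settles the words (F2).

Now let $u$ be a word (F1) with types $j_1,\dots,j_{r-1},i$. Put
$$M=V_{j_1}\otimes\dots\otimes V_{j_{r-1}}\otimes V_i,\qquad M'=V_i\otimes V_{j_1}\otimes\dots\otimes V_{j_{r-1}},$$
and let $\Omega$ be the set of degrees whose support contains no neighbor of $i$. Then $\deg\hat u\in\Omega$.

For $\bn\in\Omega$, Lemma~\ref{cartan}(1) shows that $M_\bn$ is spanned by words $y\pi_i$, where $y$ avoids $i$ and has no letter of type $i$. The image of $y$ in $\mathbf U(\lie n)$ is a polynomial in generators that supercommute with $f_i$. Hence $y\pi_i\pm\pi_iy\in R$ for a suitable sign.

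The projection of $R\cap(M\oplus M')$ to $M$ is thus an $\lie l$-submodule containing all $M_\bn$ with $\bn\in\Omega$. So it contains $M_\Omega$. By Lemma~\ref{based}, $R$ has a homogeneous element $z+z'$ with $z\in M$ and $z'\in M'$, such that $z$ has leading word $u$. The words in $z'$ begin with a letter of type $i>j_1$, so they are larger than $u$. Therefore $z+z'$ has leading word $u$.
\end{proof}

\subsection{}
We can now determine all leading words of $R$.

\begin{thm}\label{envelope}
Assume that the real vertices are even. Then the normal words form a basis of $\mathbf U(\lie u)$, and every word is congruent modulo $R$ to a combination of normal words that are not smaller than it.
\end{thm}

\begin{proof}
By Proposition~\ref{leading}, a word that is not normal is congruent to a combination of larger words of the same degree. There are finitely many words of each degree, so iteration proves the second assertion. In particular the normal words span $\mathbf U(\lie u)$. By Proposition~\ref{inversion} and \eqref{den}, their number in each degree is the dimension of $\mathbf U(\lie u)$ in that degree.
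\end{proof}

The \emph{standard bracketing} of a super-Lyndon word is defined as usual. For a letter $b$ put $\langle b\rangle=f(b)$. If $l=l'l''$ is Lyndon and $l''$ is its longest proper Lyndon suffix, then $l'$ is Lyndon, and we put $\langle l\rangle=[\langle l'\rangle,\langle l''\rangle]$. For an odd Lyndon word $l$ put $\langle ll\rangle=[\langle l\rangle,\langle l\rangle]$. The last step is the standard argument with Gr\"obner-Shirshov bases; compare \cite{BKLM}.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
In $\mathbf T(V)$, the bracketing $\langle w\rangle$ of a super-Lyndon word $w$ has leading word $w$. For a Lyndon word this follows by induction from $l'l''<l''l'$. For a square it follows from $\langle ll\rangle=2\langle l\rangle^2$.

Let $w$ be normal. By Theorem~\ref{envelope}, the image of $\langle w\rangle$ in $\mathbf U(\lie u)$ is a non-zero multiple of $w$ plus a combination of larger normal words. The bracketings of the normal super-Lyndon words of degree $\bm$ are therefore linearly independent elements of $\lie u_\bm=\lie g_{-\bm}$. By Theorem~\ref{main}(1) there are $\mult(\bm)$ of them.
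\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $J=\emptyset$. The letters are the vertices of $\mathcal G$, and the heaps are the classical ones. A word is normal if it is the lexicographically largest word of its heap and has no factor $ii$ with $i$ isotropic. Theorem~\ref{main} then gives a Lyndon basis of every partially commutative Lie superalgebra of \cite{CKV}, with no bound on the coefficients at the isotropic vertices. It also identifies the right hand side of \eqref{ckv} as a cardinality.
\end{example}

In the remaining examples $J=\{k\}$ is a single even vertex, and $c_{kj}=-c<0$ for all $j\in H$. We write $j_t=\tf_k^{\,t}\pi_j$ for $0\le t\le c$, so that $f(j_t)=(\ad f_k)^tf_j$ and $j_c<\dots<j_0$. A word $i_sj_t$ lies in $C(i,j)$ exactly when $s=c$ or $t=0$.

\begin{example}
Let $H=\{i\}$ with $i$ isotropic. In a normal word, $i_c$ can occur only as the last letter and $i_0$ only as the first. Hence the normal super-Lyndon words of length at least two are the super-Lyndon words of length at least two in the odd letters $i_1,\dots,i_{c-1}$. For $c=1$ there are none, and for $c=2$ there is only $i_1i_1$. This recovers the root systems of $\lie{sl}(2|1)$ and $\lie{osp}(3|2)$.

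For a single isotropic vertex and general $\lie l$, the words (F2) are the standard monomials of degree two \cite{Li98}. Theorem~\ref{envelope} is then the Koszul dual counterpart of standard monomial theory.
\end{example}

\begin{example}
Let $H=\{1<2\}$ consist of two non-adjacent even imaginary vertices. The forbidden words are the elements of $C(1,2)$. The root space of degree $\alpha_1+\alpha_2+n\alpha_k$ therefore has the basis
$$[(\ad f_k)^sf_1,(\ad f_k)^tf_2],\qquad s+t=n,\quad 0\le s<c,\quad 0<t\le c.$$
Its dimension is $\min(n,2c-n)$ for $1\le n\le 2c$, and zero for $n>2c$. The right hand side of \eqref{ckv} equals $n$. So \eqref{ckv} fails here exactly when $k$ is saturated.
\end{example}

\begin{example}
Let $c=1$, and let $H=\{1<2<3\}$ consist of even imaginary vertices of which only $1$ and $3$ are adjacent. No word with types $1,2,3$ in this order is normal. A word $1_r3_s2_t$ has no forbidden factor of length two, and it is itself forbidden exactly when $r\ge s\ge t$. Hence the root spaces of degree $\alpha_1+\alpha_2+\alpha_3+n\alpha_k$ have the bases $[[f(1_r),f(3_s)],f(2_t)]$, where
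$$(r,s,t)\in\{(0,1,0),(0,0,1)\}\ \text{ for }n=1,\qquad (r,s,t)\in\{(1,0,1),(0,1,1)\}\ \text{ for }n=2,$$
and they vanish for all other $n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} A.~V. Anisimov and D.~E. Knuth. Inhomogeneous sorting. \emph{Internat. J. Comput. Inform. Sci.}, 8:255--260, 1979.

\bibitem{AKV} G. Arunkumar, D. Kus, and R. Venkatesh. Root multiplicities for Borcherds algebras and graph coloring. \emph{J. Algebra}, 499:538--569, 2018.

\bibitem{BW} H. Bao and W. Wang. Canonical bases in tensor products revisited. \emph{Amer. J. Math.}, 138:1731--1738, 2016. arXiv:1403.0039.

\bibitem{BKLM} L.~A. Bokut, S.-J. Kang, K.-H. Lee, and P. Malcolmson. Gr\"obner-Shirshov bases for Lie superalgebras and their universal enveloping algebras. \emph{J. Algebra}, 217:461--495, 1999.

\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

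\bibitem{CP} M. Cederwall and J. Palmkvist. Superalgebras, constraints and partition functions. arXiv:1503.06215.

\bibitem{CKV} Chaithra P, D. Kus, and R. Venkatesh. Marked multi-colorings, partially commutative Lie superalgebras and right-angled Coxeter groups. arXiv:2503.11230.

\bibitem{CSV} P. Chakraborty, S. Saha, and R. Venkatesh. Chromatic characters and root multiplicities for Borcherds--Kac--Moody algebras. arXiv:2610.04325.

\bibitem{GKR} A.~L. Gorodentsev, A.~S. Khoroshkin, and A.~N. Rudakov. On syzygies of highest weight orbits. arXiv:math/0602316.

\bibitem{GZ} C. Greene and T. Zaslavsky. On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs. \emph{Trans. Amer. Math. Soc.}, 280:97--126, 1983.

\bibitem{Jur} E. Jurisich. Generalized Kac-Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra. \emph{J. Pure Appl. Algebra}, 126:233--266, 1998.

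\bibitem{Kac} V.~G. Kac. \emph{Infinite-dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.

\bibitem{Kang} S.-J. Kang. Graded Lie superalgebras and the superdimension formula. \emph{J. Algebra}, 204:597--655, 1998.

\bibitem{Kas93} M. Kashiwara. The crystal base and Littelmann's refined Demazure character formula. \emph{Duke Math. J.}, 71:839--858, 1993.

\bibitem{Kas96} M. Kashiwara. Similarity of crystal bases. In \emph{Lie algebras and their representations}, Contemp. Math. 194, pages 177--186. Amer. Math. Soc., 1996.

\bibitem{Lal} P. Lalonde. Bases de Lyndon des alg\`ebres de Lie libres partiellement commutatives. \emph{Theoret. Comput. Sci.}, 117:217--226, 1993.

\bibitem{Li95} P. Littelmann. Paths and root operators in representation theory. \emph{Ann. of Math.}, 142:499--525, 1995.

\bibitem{Li98} P. Littelmann. Contracting modules and standard monomial theory for symmetrizable Kac-Moody algebras. \emph{J. Amer. Math. Soc.}, 11:551--567, 1998.

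\bibitem{Lus} G. Lusztig. \emph{Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{MY} M. Matassa and R. Yuncken. Crystal limits of compact semisimple quantum groups as higher-rank graph algebras. arXiv:2208.13201.

\bibitem{SA} S. Rani and G. Arunkumar. A study on free roots of Borcherds-Kac-Moody Lie superalgebras. \emph{J. Combin. Theory Ser. A}, 204:105862, 2024.

\bibitem{Ray} U. Ray. \emph{Automorphic forms and Lie superalgebras}. Springer, 2006.

\bibitem{Reu} C. Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\bibitem{Sta} R.~P. Stanley. Acyclic orientations of graphs. \emph{Discrete Math.}, 5:171--178, 1973.

\bibitem{VV} R. Venkatesh and S. Viswanath. Chromatic polynomials of graphs from Kac-Moody algebras. \emph{J. Algebraic Combin.}, 41:1133--1142, 2015.

\bibitem{Vi} G.~X. Viennot. Heaps of pieces. I. Basic definitions and combinatorial lemmas. \emph{Ann. New York Acad. Sci.}, 576:542--570, 1989.

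\bibitem{Wa} M. Wakimoto. \emph{Infinite-dimensional Lie algebras}. Transl. Math. Monogr. 195, Amer. Math. Soc., 2001.

\end{thebibliography}

\end{document}
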